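\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\wm}{\widetilde M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\Large Counting geodesic segments with the law of cosines:}

\medskip

{\Large a short proof of Horja's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf 1. Introduction}

Consider a complete Riemannian manifold $M$ of dimension $n\geq 2$, with sectional curvature $K$ and distance function $d$. Horja [4] proved that if $K<0$ and $d$ has a local maximum at $(p,q)\in M\times M$, then at least $2n+1$ geodesic segments (shortest paths) join $p$ to $q$. He also proved that if $K\leq 0$ and $d(p,\cdot)$ has a local maximum at $q$, then there are at least $n+1$ segments. We give short proofs of both theorems. As in the journal version of [4], the curvature need not be bounded away from zero.

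The only comparison result we use is the law of cosines inequality for a triangle. Three applications of it give an explicit lower bound for the distance between two displaced points. If there are at most $2n$ segments, linear algebra then gives a displacement of $(p,q)$ which shortens none of them. It lengthens all those not tangent to the motion of $p$, and after a slight tilt it lengthens the others too.

Horja's proof, the only earlier one I know, rests on a theory of minima of ``almost strictly convex'' functions. It uses the convexity of the distance and its equality case, the structure of sublevel sets, Karcher's theorem on support hyperplanes, an induction on coverings by half-spaces, and several dimension arguments. None of these is needed here. Our proofs of the two theorems involve no convex sets or functions, and they do not differentiate the distance.

There are related results for flat spaces with singularities. O'Rourke and Schevon [7] found five shortest paths between two non-vertex points realizing the diameter of a convex polyhedral surface (see also Zalgaller [8]). Bae, Korman and Okamoto [1] did the same for interior points of a planar polygonal domain, by studying minima of convex functions on Euclidean space. The plan of first moving without shortening any path, and then treating the paths whose length has not changed, is already present in [1]. The linear algebra step is classical in Voronoi's theory of extreme lattices; see Bavard [2] for a geometric version of that theory. What we add is the observation that, in the Riemannian problem, one elementary inequality and one orthogonal perturbation do all the remaining work.

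\bigskip

{\bf 2. Preliminaries}

Manifolds are connected and have no boundary. In this section $N$ is complete and simply connected, with $K\leq 0$. By the Cartan--Hadamard theorem, each map $\exp_x:T_xN\to N$ is a diffeomorphism. We write $\log_x$ for its inverse, so that $|\log_x y|=d(x,y)$. The law of cosines inequality ([3], Chapter 12, Lemma 3.1) states that
\begin{equation}
d(\exp_x\xi,\exp_x\eta)\geq|\xi-\eta|\qquad(\xi,\eta\in T_xN), \tag{2.1}
\end{equation}
and that the inequality is strict if $K<0$ and $\xi,\eta$ are linearly independent.

\medskip

{\bf Lemma 2.2.} {\it Let $x,y\in N$, $u=\log_x y$ and $v=\log_y x$. For all $a\in T_xN$ and $b\in T_yN$,
$$d(\exp_x a,\exp_y b)^2\geq d(x,y)^2-2\ip{u}{a}-2\ip{v}{b}+(|a|-|b|)^2 .$$
The inequality is strict if $K<0$ and $a,u$ are linearly independent.}

\medskip

P r o o f. Put $w=\log_y(\exp_x a)$. Applying (2.1) once at $x$ and twice at $y$, we get
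$$|w|\geq|u-a|,\qquad |a|\geq|w-v|,\qquad d(\exp_x a,\exp_y b)\geq|w-b| .$$
The first two inequalities, with Cauchy--Schwarz, give
\begin{align*}
|w-b|^2&=|w|^2-2\ip{v}{b}-2\ip{w-v}{b}+|b|^2\\
&\geq|u-a|^2-2\ip{v}{b}-2|a||b|+|b|^2\\
&=|u|^2-2\ip{u}{a}-2\ip{v}{b}+(|a|-|b|)^2 ,
\end{align*}
and the third completes the estimate. If $K<0$ and $a,u$ are independent, then $|w|>|u-a|$, so the estimate is strict. \hfill$\square$

\medskip

{\it Note.} No novelty is claimed for this inequality. It also follows from (2.1) and Reshetnyak's quadrilateral comparison (see [5], Section 2.1).

\medskip

{\bf Lemma 2.3.} {\it Let $\ell_1,\dots,\ell_k$ be linear forms on a real vector space of dimension at least $k\geq1$. There is a vector $z\neq0$ with $\ell_i(z)\leq0$ for all $i$.}

\medskip

P r o o f. Take $z\neq0$ in the common kernel of $\ell_1,\dots,\ell_{k-1}$, and change its sign if $\ell_k(z)>0$. \hfill$\square$

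\bigskip

{\bf 3. Main results}

Let $M$ be complete, of dimension $n\geq2$, with $K\leq0$. Fix $p,q\in M$ with $L=d(p,q)>0$. This loses nothing, since neither kind of local maximum can occur when $p=q$.

Let $\pi:\wm\to M$ be the universal Riemannian covering. We identify the tangent spaces of $\wm$ with those of $M$ by $d\pi$. Fix a lift $x$ of $p$. Every ball in $\wm$ contains only finitely many lifts of $q$. Hence finitely many of them, $y_1,\dots,y_k$, lie at the least distance $L$ from $x$, and all the others lie at distance at least $L+\delta$, for some $\delta>0$. The geodesics from $x$ to the $y_i$ project to $k$ distinct segments from $p$ to $q$, so our task is to bound $k$ from below.

Put $u_i=\log_x y_i\in T_pM$ and $v_i=\log_{y_i}x\in T_qM$. For $(a,b)\in T_pM\oplus T_qM$ define
$$f_i(a,b)=d(\exp_x a,\exp_{y_i}b),\qquad \ell_i(a,b)=\ip{u_i}{a}+\ip{v_i}{b}.$$
The lifts of $\exp_q b$ are the points $\exp_y b$ with $\pi(y)=q$, and $d(\exp_x a,\exp_y b)$ differs from $d(x,y)$ by at most $|a|+|b|$. Therefore
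\begin{equation}
d(\exp_p a,\exp_q b)=\min_{1\leq i\leq k}f_i(a,b)\qquad\text{if } |a|+|b|<\delta/2. \tag{3.1}
\end{equation}
In this notation Lemma 2.2 reads
\begin{equation}
f_i(a,b)^2\geq L^2-2\ell_i(a,b)+(|a|-|b|)^2, \tag{3.2}
\end{equation}
with strict inequality if $K<0$ and $a,u_i$ are linearly independent.

\medskip

{\bf Proposition 3.3.} {\it If $K<0$ and $d$ has a local maximum at $(p,q)$, then no nonzero vector $(a,b)$ satisfies $\ell_i(a,b)\leq0$ for all $i$.}

\medskip

P r o o f. By (3.1), we have $\min_i f_i\leq L$ on an open neighborhood $W$ of the origin. Suppose that such a vector $(a,b)$ exists, and multiply it by a positive number so that it lies in $W$. Then $a\neq0$, since otherwise (3.2) would give $f_i(a,b)>L$ for all $i$. As $n\geq2$, there is a unit vector $e\in T_pM$ orthogonal to $a$. We claim that, for each $i$,
$$f_i(a+\varepsilon e,b)>L\qquad\text{for all sufficiently small }\varepsilon>0.$$

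If $u_i$ is not parallel to $a$, the strict form of (3.2) gives $f_i(a,b)>L$, and the claim follows by continuity.

If $u_i$ is parallel to $a$, then $\ip{u_i}{e}=0$, so $\ell_i(a+\varepsilon e,b)=\ell_i(a,b)\leq0$. The vectors $a+\varepsilon e$ and $u_i$ are independent, so the claim follows from the strict form of (3.2) at $(a+\varepsilon e,b)$.

There are finitely many indices, and $(a+\varepsilon e,b)\in W$ for small $\varepsilon$. This contradicts the choice of $W$. \hfill$\square$

\medskip

{\bf Theorem 3.4} (Horja). {\it In a complete Riemannian manifold $M$ of dimension $n\geq2$ with $K<0$, any pair $(p,q)$ at which $d:M\times M\to\mathbb R$ has a local maximum is joined by at least $2n+1$ distinct geodesic segments.}

\medskip

P r o o f. The space $T_pM\oplus T_qM$ has dimension $2n$. If $k\leq2n$, Lemma 2.3 produces a vector excluded by Proposition 3.3. \hfill$\square$

\medskip

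{\bf Remark 3.5.} The proposition also shows that such a maximum is strict (compare [4], Remark 3.6). By compactness of the unit sphere, there is $c>0$ with $\max_i\ell_i(a,b)\geq c(|a|+|b|)$ for all $(a,b)$. The first variation formula gives
$$f_i(a,b)=L-\ell_i(a,b)/L+o(|a|+|b|),$$
so the minimum in (3.1) is less than $L$ for small $(a,b)\neq0$. For pairs realizing the diameter of a closed hyperbolic surface, Matsuda and Yamazaki [6] argue in the opposite direction: they deduce the conclusion of Proposition 3.3 from Horja's remark.

\medskip

{\bf Theorem 3.6} (Horja). {\it In a complete Riemannian manifold $M$ of dimension $n\geq2$ with $K\leq0$, any point $q$ at which $d(p,\cdot)$ has a local maximum is joined to $p$ by at least $n+1$ distinct geodesic segments.}

\medskip

P r o o f. If $k\leq n$, Lemma 2.3 gives a nonzero $b\in T_qM$ with $\ell_i(0,b)\leq0$ for all $i$. By (3.1) and (3.2), we then have $d(p,\exp_q tb)^2\geq L^2+t^2|b|^2$ for small $t>0$. So $q$ is not a local maximum. \hfill$\square$

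\medskip

On a compact manifold the maxima are attained, and the two theorems give the following.

\medskip

{\bf Corollary 3.7.} {\it Let $M$ be compact, of dimension $n\geq2$. If $K<0$, each pair realizing the diameter is joined by at least $2n+1$ segments. If $K\leq0$, each point is joined to any point farthest from it by at least $n+1$ segments.}

\medskip

{\bf Remark 3.8.} In Remark 3.10 of [4], Horja asks whether the bound for $K\leq0$ improves when the pair realizing the diameter is isolated. It does: if $K\leq0$, every strict local maximum $(p,q)$ of $d$ is joined by at least $2n+1$ segments. Otherwise Lemma 2.3 gives $(a,b)\neq0$ with all $\ell_i(a,b)\leq0$. Then (3.1) and (3.2) give $d(\exp_p ta,\exp_q tb)\geq L$ for all small $t>0$, and the maximum is not strict.

\bigskip

{\bf References}

\medskip

[1] S.W. Bae, M. Korman \& Y. Okamoto, {\it The geodesic diameter of polygonal domains}, Discrete Comput. Geom. {\bf 50} (2013) 306--329; arXiv:1001.0695.

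[2] C. Bavard, {\it Systole et invariant d'Hermite}, J. Reine Angew. Math. {\bf 482} (1997) 93--120.

[3] M.P. do Carmo, {\it Riemannian geometry}, Birkh\"auser, Boston, 1992.

[4] P. Horja, {\it On the number of geodesic segments connecting two points on manifolds of non-positive curvature}, Trans. Amer. Math. Soc. {\bf 349} (1997) 5021--5030; arXiv:dg-ga/9502009. Statement numbers refer to the arXiv version.

[5] N.J. Korevaar \& R.M. Schoen, {\it Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. {\bf 1} (1993) 561--659.

[6] R. Matsuda \& K. Yamazaki, {\it The Bolza surface does not locally minimize the diameter function}, arXiv:2611.16340 (2026).

[7] J. O'Rourke \& C. Schevon, {\it Computing the geodesic diameter of a 3-polytope}, Proc. 5th ACM Symposium on Computational Geometry (1989) 370--379.

[8] V.A. Zalgaller, {\it An isoperimetric problem for tetrahedra}, J. Math. Sci. {\bf 140} (2007) 511--527.

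\end{document}
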